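\documentclass[12pt]{article}
\usepackage{a4,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\cA{{\cal A}}
\newcommand\cC{{\cal C}}
\DeclareMathOperator{\orb}{orb}

\begin{document}
\title{Connectivity of unlabelled graphs\\ in bridge-addable classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
McDiarmid conjectured that a random unlabelled $n$-vertex graph from a bridge-addable decomposable class is connected with probability at least $\tau-o(1)$, where $\tau\approx0.523$ is the limiting value for forests.
We prove the conjecture for every class whose typical connected member has a path with many bridges or a $2$-edge-connected component with many orbits. This includes planar graphs and all other proper minor-closed classes to which the conjecture applies.
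For an arbitrary class, we prove the bound along a subsequence.
Finally, we show that the conjecture in full would imply an exponential bound on the number of vertex-transitive graphs.
\end{abstract}

\section{Introduction}

A class of graphs is \emph{bridge-addable} if it is closed under adding an edge between two different components.
McDiarmid, Steger and Welsh~\cite{MSW05} showed that a random labelled graph from such a class is connected with probability at least $1/e$, and conjectured~\cite{MSW06} that forests are asymptotically the worst case.
This was proved for classes that are also closed under deleting bridges by Addario-Berry, McDiarmid and Reed~\cite{AMR12} and by Kang and Panagiotou~\cite{KP13}, and in general by Chapuy and Perarnau~\cite{CP19}.
Their double counting does not carry over to unlabelled graphs, because a single new edge can create or destroy many symmetries.
For unlabelled graphs, McDiarmid~\cite{McD20} proved the lower bound $1/(2n)$. This paper concerns his unlabelled version of the McDiarmid--Steger--Welsh conjecture.

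We need some definitions.
From now on, graphs are counted up to isomorphism.
A class $\cA$ is \emph{decomposable} if a graph belongs to $\cA$ exactly when all its components do.
Let $a_n$ be the number of $n$-vertex graphs in $\cA$, let $\cC_n$ be the set of connected ones, and let $c_n=|\cC_n|$.
Limits are taken over those $n$ with $a_n>0$.
For forests, $c_n/a_n$ tends to a constant $\tau\approx0.523$.\footnote{The constant is defined in~\cite{McD20} as this limit, but the decimal value printed there is $e^{-0.5226}$. The value $0.523$ can be computed from Proposition~\ref{prop:otter}.}
The conjecture~\cite[Conjecture 2]{McD20} reads as follows.
\begin{itemize}
\item Every bridge-addable decomposable class satisfies $\liminf c_n/a_n\ge\tau$.
\end{itemize}

A \emph{blob} of a graph is a component that remains when all bridges are deleted; it may be a single vertex.
The blobs and bridges of a connected graph $C$ form its \emph{bridge tree}.
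Let $\orb(G)$ be the number of vertex orbits of the automorphism group of $G$.
The \emph{complexity} $\psi(C)$ is the maximum, over all paths in the bridge tree, of the sum of $\orb(B)$ over the blobs $B$ on the path.
A class is \emph{generic} if, for every $L$, the proportion of graphs in $\cC_n$ with complexity at most $L$ tends to $0$.

We prove the conjecture for all generic classes (Theorem~\ref{thm:main} in Section~\ref{sec:main}).
Neither closure under deleting bridges nor any regularity of the sequence $c_n$ is assumed.
We then show that every proper minor-closed class that is bridge-addable and decomposable is generic (Theorem~\ref{thm:minor} in Section~\ref{sec:minor}).
In particular, a random unlabelled planar graph is connected with probability at least $\tau-o(1)$.
Without genericity, we prove that $\limsup c_n/a_n\ge\tau$ (Theorem~\ref{thm:limsup}), so the conjecture also holds whenever $c_n/a_n$ converges.
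Forests show that the constant is best possible in all three theorems.

We do not prove the conjecture for every class. The classes that remain are those that are not generic and for which $c_n/a_n$ oscillates.
Section~\ref{sec:vt} shows that handling them would require an exponential upper bound on the number of vertex-transitive graphs.

Our method is the one used by Chan, Kr\'al', Mohar and Wood~\cite{CKMW21} to bound the inducibility of trees.
They send charge along local modifications, and use the center of a tree and fixed linear orders to control the number of ways in which a modification can be undone.
We do the same in the bridge tree (Sections~\ref{sec:moves}--\ref{sec:small}). To reach the sharp constant, the loss has to be a factor of $1+o(1)$, so we also show that modifications which change the symmetry substantially carry negligible charge.
From Chapuy and Perarnau~\cite{CP19} we take the idea of recording the frequencies of pendant subgraphs and reducing the problem to an inequality for supermultiplicative weights. The unlabelled form of this inequality is proved in Section~\ref{sec:weights}.

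\section{Preliminaries}

We write $|G|$ for the number of vertices of $G$.
A \emph{rooted graph} is a connected graph with a distinguished vertex, so a connected graph $U$ has $\orb(U)$ \emph{rootings}.
If $vw$ is a bridge, then the side containing $w$, rooted at $w$, is a \emph{branch} at $v$.
A \emph{join} of two connected graphs is obtained from their disjoint union by adding a bridge.

The following facts are due to Otter~\cite{Ott48} and, for the last formula, to Palmer and Schwenk~\cite{PS79}.

\begin{proposition}[\cite{Ott48,PS79}]\label{prop:otter}
The generating function $R$ of rooted trees has radius of convergence $\rho\approx0.338$, and it satisfies $R(\rho)=1$ and $R(x)=x\exp\sum_{i\ge1}R(x^i)/i$.
The generating function of trees is $t(x)=R(x)-\frac12(R(x)^2-R(x^2))$, and $\log(1/\tau)=\sum_{i\ge1}t(\rho^i)/i$.
\end{proposition}

Throughout the paper, $\cA$ is a non-empty bridge-addable decomposable class and $\cC$ is the set of its connected members.
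Note that $\cC$ is closed under joins and that $c_n>0$ whenever $a_n>0$.
Let $r_n$ be the number of rootings of graphs in $\cC_n$, and let $\sigma$ be the radius of convergence of $\sum r_nx^n$.

\begin{proposition}\label{prop:growth}
We have $\sigma<1$, $\ c_n^{1/n}\to1/\sigma\in(1,\infty]$, and $\sum r_n\sigma^n\le1$.
\end{proposition}

\begin{proof}
Given a sequence of rooted graphs, connect their roots by a path and mark the first and last root. The result determines the sequence. Hence, for every $n$,
\begin{equation}\label{eq:chain}
\sum_{l\ge1}\ \sum_{n_1+\dots+n_l=n}r_{n_1}\cdots r_{n_l}\le n^2c_n.
\end{equation}
Fix $a$ with $r_a>0$. Every $n$ with $c_n>0$ equals $ja+n'$, where $n'$ is the least positive integer congruent to $n$ modulo $a$ with $c_{n'}>0$. So $\liminf c_n^{1/n}\ge r_a^{1/a}$.
Since $c_n\le r_n$, it follows that $c_n^{1/n}\to\sup_a r_a^{1/a}=1/\sigma$.
Three copies of a graph connected in a row have at least two rootings, so $\sigma<1$.
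Finally, \eqref{eq:chain} gives $\sum r_nx^n<1$ for $0<x<\sigma$, and we let $x$ increase to $\sigma$.
\end{proof}

\section{Skeletons and moves}\label{sec:moves}

In this section, we select places in a connected graph at which another graph can be attached reversibly.

For a rooted graph $T$, define $h(T)$ in the same way as $\psi$, but using only paths that start at the blob of the root.
Fix a linear order $\prec$ on isomorphism types of rooted graphs that compares first $h(T)$ and then $|T|$.
Joining a graph to $T$ while keeping the root makes $T$ strictly larger in this order.

Let $T$ have root $r$, and let $B$ be the blob containing $r$. The \emph{pieces} of $T$ are of two sorts.
\begin{itemize}
\item Each branch at $r$ is a piece. Its \emph{label} is its isomorphism type.
\item For each $v\in V(B)\setminus\{r\}$, the component of $T-E(B)$ containing $v$, rooted at $v$, is a piece. Its label is the isomorphism type of $(B,r,v)$, that is, the orbit of $v$ under the automorphisms of $B$ fixing $r$.
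\end{itemize}
The \emph{frame} $Z$ of an unrooted connected graph $C$ is the subgraph induced by the one or two blobs in the middle of a longest path of the bridge tree.
The pieces of $C$ are the components of $C-E(Z)$. Each is rooted at its vertex $v$ in $Z$ and labelled by the isomorphism type of $(Z,v)$.

Repeating the decomposition inside each piece gives, for every vertex $w$ of $C$, a decreasing chain of pieces that ends with the piece rooted at $w$.
The \emph{address} of a piece is the sequence of labels leading to it. Isomorphisms preserve addresses.

For each label that occurs among the pieces of $C$, select one $\prec$-largest piece with that label. Then do the same inside each selected piece, and so on. These choices are fixed once for each graph.
The selected pieces are the \emph{nodes} of $C$. With $C$ placed on top, they form a rooted tree, the \emph{skeleton} of $C$. Distinct nodes have distinct addresses.
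The \emph{type} of a node is its isomorphism type as a rooted graph.
Let $\nu(C)$ be the number of nodes. For a rooted graph $T$, let $\nu(T)$ be the number of nodes in the subtree headed by a node of type $T$. These numbers do not depend on the choices.

\begin{proposition}\label{prop:nu}
Every connected graph $C$ satisfies $\psi(C)/2\le\nu(C)\le\orb(C)$.
\end{proposition}

\begin{proof}
The roots of distinct nodes lie in distinct orbits, which gives the upper bound.

We show by induction that $\nu(T)\ge h(T)$ for rooted $T$. Let $B$ be the blob of the root $r$. The top node and the pieces of the second sort provide at least $\orb(B)$ nodes, which suffices if $T=B$.
Otherwise, $h(T)=\orb(B)+h(T^*)$ for a branch $T^*$ at a vertex $v$ of $B$.
If $v=r$, then a copy of $T^*$ is selected.
If $v\ne r$, then the selected piece $T'$ with the label of $v$ has $h(T')\ge1+h(T^*)$.
In both cases, induction provides $h(T^*)$ further nodes.

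The same argument shows that $\nu(C)$ is at least the sum of $\orb(B)$ along any path that starts at a blob of the frame and leads away from the frame. Every path in the bridge tree is covered by two such paths.
\end{proof}

A \emph{move} at a node $x$ of $C$ joins a connected graph $U$ to a vertex of $x$ by a bridge $e$, producing a graph $H$.
We use two kinds of moves, each with a parameter $q$.
\begin{itemize}
\item A \emph{root move} joins the root of a rooting $T$ of $U$ to the root of $x$. Here $q=\nu(T)$.
\item Let $S$ be a rooted graph, and let $S'$ be a join of $S$ and $U$ with the same root. An \emph{$(S,S')$-move} turns a node $x$ of type $S$ into $S'$, in a fixed way. Here $q=\max\{\nu(S),\nu(S')\}$.
\end{itemize}
Whenever we count moves, they are either all root moves or all $(S,S')$-moves for a single pair $(S,S')$.

A move is \emph{central} if the bridge trees of $C$ and $H$ have the same diameter. In this case $C$ and $H$ have the same frame.
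Consider a central move, and let $x_1,\dots,x_d=x$ be the nodes on the way down to $x$, with types $S_1,\dots,S_d$.
The move turns them into pieces $x'_1,\dots,x'_d$ of $H$ with types $S'_i\succ S_i$.
If $x_i$ is labelled by an orbit, then $x'_i$ is the \emph{unique} largest piece of its parent with that label.
If $x_i$ is labelled by its type, then the pieces of the parent with the same label as $x'_i$ are exchanged by automorphisms of $H$.
So, after applying an automorphism of $H$, we may regard $x'_1,\dots,x'_d$ as nodes of $H$.
The \emph{target} of an $(S,S')$-move is the node $x'_d$. The target of a root move is the child of $x'_d$ that is a branch of type $T$.

The siblings of $x'_i$ have the same labels and types as the siblings of $x_i$, with two possible exceptions when $x_i$ is labelled by its type.
We say that the move \emph{splits} at level $i$ if another branch of type $S_i$ stays behind, and so gives a new sibling of $x'_i$.
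It \emph{merges} at level $i$ if $x_i$ already had a branch of type $S'_i$ as a sibling.

\begin{lemma}\label{lem:moves}
\begin{enumerate}
\item[(a)] A move is determined by $H$, the bridge $e$ and the side $U$. A central move is determined by $H$ and its target.
\item[(b)] For a central move, the pair $(S_i,S'_i)$ determines the addresses of $x$ relative to $x_i$ and of the target relative to $x'_i$.
\item[(c)] For a central move, $\nu(S'_i)\le\nu(S_i)^2+q$ and $\nu(S_i)\le\nu(S'_i)^2+q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Deleting $U$ recovers $C$ and the orbit of the vertex $w$ at which $U$ was attached. The address of $x$ is that of the piece in the chain of $w$ which is rooted at $w$, or has type $S$, according to the kind of move. For a central move, we recover $C$ and the address of $x$ by deleting the target, or by replacing it with $S$, respectively.

(b) We can recognize whether $i=d$. For an $(S,S')$-move this happens exactly when $S_i=S$. For a root move it happens exactly when $S'_i$ has one more piece than $S_i$, and the extra piece is then $T$.
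If $i<d$, then the multisets of labelled pieces of $S_i$ and $S'_i$ differ by exchanging $S_{i+1}$ for $S'_{i+1}$. This identifies the next level, and we continue downwards.

(c) For $l<d$, we have $\nu(S'_l)\le\nu(S_l)+\nu(S'_{l+1})$. Also $\nu(S'_d)\le\nu(S_d)+q$.
Hence $\nu(S'_i)\le\sum_{l=i}^d\nu(S_l)+q$. The sum has at most $\nu(S_i)$ terms, each at most $\nu(S_i)$.
The second inequality is proved in the same way.
\end{proof}

The next lemma controls the moves that destroy most of the symmetry.

\begin{lemma}\label{lem:split}
Let $H$ be a connected graph and $N=\nu(H)$.
The sum of $1/\nu(C)$ over all central moves that produce $H$ from a graph $C$ and satisfy $\nu(C)<N/4$ and $q\le N/2$ is $O(N^{-1/2}\log N)$.
\end{lemma}

\begin{proof}
If the move does not split, then the nodes of $H$ outside the subtree of the target correspond to distinct nodes of $C$. This gives $\nu(C)\ge N-q\ge N/2$, a contradiction.
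So let $i$ be the first level at which it splits. The nodes of $H$ outside the subtree of $x'_i$ correspond to distinct nodes of $C$, so $\nu(S'_i)>3N/4$.
By Lemma~\ref{lem:moves}(c), the new sibling $s$ of $x'_i$, which has type $S_i$, heads a subtree with at least $\sqrt N/2$ nodes.

The nodes heading subtrees with more than $3N/4$ nodes form a chain. Thus $s$ determines $x'_i$, and hence the move by Lemma~\ref{lem:moves}(a,b).
The siblings of the nodes of the chain head disjoint subtrees, so there are at most $2\sqrt N$ choices for $s$.
List them by increasing depth. For the move associated with the $k$-th one, the subtrees of the first $k$ lie outside the subtree of $x'_i$, so $\nu(C)\ge k\sqrt N/2$.
The sum is therefore at most $\sum_{k\le2\sqrt N}2/(k\sqrt N)$.
\end{proof}

\section{Graphs with two complex components}

Our first discharging argument shows that two components of large complexity rarely occur together.

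\begin{lemma}\label{lem:two}
For all positive integers $L$ and $n$, the number of unordered pairs $\{C,U\}$ of graphs in $\cC$ with $|C|+|U|=n$ and $\psi(C),\psi(U)\ge L$ is $O(c_n/L)$, with an absolute implied constant.
\end{lemma}

\begin{proof}
Name the two graphs so that the diameter of the bridge tree of $C$ is at least that of $U$.
The pair divides one unit of charge equally among the $\nu(C)\orb(U)$ root moves that attach $U$ to $C$. Each move passes its charge to the resulting graph $H\in\cC_n$.
We show that each $H$ receives $O(1/L)$.

First fix a path with $p$ bridges in the bridge tree of $H$. The two sides of its $i$-th bridge have complexities at least $i$ and $p+1-i$.
By Proposition~\ref{prop:nu} and Lemma~\ref{lem:moves}(a), the moves whose bridge $e$ lies on this path carry total charge at most
\begin{equation}\label{eq:path}
2\sum_{i=1}^p\frac{4}{\max\{L,i\}\max\{L,p+1-i\}}\le8\sum_{i\ge1}\frac1{\max\{L,i\}^2}\le\frac{16}L.
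\end{equation}
Let $N=\nu(H)$. Every move producing $H$ falls into one of four cases.
\begin{itemize}
\item The move is not central. Then every longest path in the bridge tree of $H$ contains $e$, so \eqref{eq:path} applies.
\item The move is central and $q>N/2$. The possible targets form a chain, so their bridges lie on one path and \eqref{eq:path} applies.
\item The move is central and $\nu(C)\ge N/4$. There are at most $N$ such moves, one for each target, and each carries at most $(4/N)(2/L)$.
\item The move is central, $q\le N/2$ and $\nu(C)<N/4$. Since $\orb(U)\ge L/2$, these moves carry $O(1/L)$ in total by Lemma~\ref{lem:split}.\qedhere
\end{itemize}
\end{proof}

\section{Attaching a small component}\label{sec:small}

For a rooted graph $T$, let $z_T(C)$ be the proportion of nodes of $C$ that have type $T$.
The vector $z(C)$ lies in the space $\Omega$ of non-negative vectors that are indexed by rooted graphs and have sum at most $1$. This space is compact and metrizable in the product topology.

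\begin{lemma}\label{lem:local}
Suppose that $\cA$ is generic. Let $U\in\cC_j$, let $T$ be a rooting of $U$, and let $S'$ be a join of a rooted graph $S$ and $U$.
Then $c_{n-j}=O(c_n)$, and every continuous $\varphi:\Omega\to[0,\infty)$ satisfies
\begin{align}
\sum_{C\in\cC_{n-j}}\varphi(z(C))&\le\sum_{H\in\cC_n}\varphi(z(H))\,z_T(H)+o(c_n),\label{eq:loc1}\\
\sum_{C\in\cC_{n-j}}\varphi(z(C))\,z_S(C)&\le\sum_{H\in\cC_n}\varphi(z(H))\,z_{S'}(H)+o(c_n).\label{eq:loc2}
\end{align}
\end{lemma}

\begin{proof}
It suffices to prove both inequalities with the error term $o(c_n+c_{n-j})$, since \eqref{eq:loc1} with $\varphi=1$ then gives $c_{n-j}=O(c_n)$.
For \eqref{eq:loc1} we use root moves with the given $T$, and for \eqref{eq:loc2} we use $(S,S')$-moves. In both cases $q$ is a constant.
Give each move from $C\in\cC_{n-j}$ the charge $1/\nu(C)$. The left-hand side is the sum, over all moves, of the charge times $\varphi(z(C))$.
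Fix a small $\delta>0$, and then $L$ large in terms of $\delta$ and $q$. We discard three groups of moves.

\textbf{Few nodes.}
The moves with $\nu(C)<L$ carry $o(c_{n-j})$ in total, by genericity and Proposition~\ref{prop:nu}. From now on, $\nu(C)\ge L$.

\textbf{Non-central moves.}
Fix $H$ and a longest path in its bridge tree. If the move is not central, then $U$ contains an end of this path.
For $n>2j$, distinct $j$-vertex sides of bridges are disjoint. So at most two such moves produce $H$, and the total charge is at most $2c_n/L$.

\textbf{Rough moves.}
Call a central move \emph{rough} if it splits or merges at a level $i$ with $\nu(S_i)+\nu(S'_i)>\delta\nu(C)$.
By Lemma~\ref{lem:moves}(c), there is $\eta=\eta(\delta)>0$ such that one of $\nu(S_i)$ and $\nu(S'_i)$ is at least $\eta\nu(C)$ and both are at least $\eta\sqrt{\nu(C)}$.

A skeleton with $N$ nodes has only $O_\eta(\sqrt N)$ pairs of siblings in which one subtree has at least $\eta N$ nodes and both have at least $\eta\sqrt N$ nodes.
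To see this, call a node \emph{heavy} if its subtree has at least $\eta N$ nodes.
Together with the top, the heavy nodes form a tree with at most $1/\eta$ leaves, so there are $O_\eta(1)$ pairs of heavy siblings.
The non-heavy siblings of heavy nodes head disjoint subtrees. So at most $\sqrt N/\eta$ of them are large enough, and each has at most $1/\eta$ heavy siblings.

A rough merge yields such a pair in $C$, and the pair determines the move by Lemma~\ref{lem:moves}(b). Hence rough merges carry $O_\delta(L^{-1/2})c_{n-j}$ in total.
A rough split yields a pair of siblings in $H$, which again determines the move. Let $N=\nu(H)$, and note that $N\ge\eta L$.
There are $O_\delta(\sqrt N)$ rough splits that produce $H$ and have $\nu(C)\ge N/4$, and each carries at most $4/N$.
Those with $\nu(C)<N/4$ are covered by Lemma~\ref{lem:split}.
Hence rough splits carry $O_\delta(L^{-1/2}\log L)c_n$ in total.

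\textbf{The remaining moves.}
Let $i$ be the first level at which the move splits or merges.
The two skeletons agree, apart from subtrees of types $S_i$ and $S'_i$ and the types of the nodes above them. Those nodes have pairwise distinct types in each graph.
So the move changes both the total number of nodes and the number of nodes of any given type by at most $\nu(S_i)+\nu(S'_i)+1\le2\delta\nu(C)$.
If there is no such level, then the change is at most $2q+1\le2\delta\nu(C)$.

Thus $1/\nu(C)\le(1+2\delta)/\nu(H)$, and $z(C)$ and $z(H)$ differ by $O(\delta)$ in every coordinate.
By Lemma~\ref{lem:moves}(a), distinct moves producing $H$ have distinct targets, and these have type $T$ or $S'$, respectively.
Since $\varphi$ is uniformly continuous, the remaining moves contribute at most the sum on the right-hand side plus $\varepsilon(\delta)c_n$, where $\varepsilon(\delta)\to0$ as $\delta\to0$.
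We finish by letting $n\to\infty$, then $L\to\infty$, and then $\delta\to0$.
\end{proof}

\section{Supermultiplicative weights}\label{sec:weights}

A function $\omega$ from connected graphs to $[0,1]$ is \emph{supermultiplicative} if $\omega(U)\ge\omega(U_1)\omega(U_2)$ whenever $U$ is a join of $U_1$ and $U_2$.
The weight of a rooted graph is the weight of its underlying graph.

\begin{lemma}\label{lem:weights}
If $\omega$ is supermultiplicative and $\sum_T\omega(T)\le1$, where $T$ ranges over all rooted graphs, then
\[\prod_U\frac1{1-\omega(U)}\le\frac1\tau,\]
where $U$ ranges over all connected graphs.
\end{lemma}

\begin{proof}
No weight equals $1$, since otherwise infinitely many would.
Put $y_i=\sum_T\omega(T)^i$ and $P=\sum_{i\ge2}y_i/i<\infty$.

\textbf{Passing to rooted graphs.}
We use Otter's dissimilarity argument~\cite{Ott48}, as is done for labelled graphs in~\cite{CP19}.
Call a bridge \emph{asymmetric} if its two sides are not isomorphic as rooted graphs.
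The quotient of the bridge tree of $U$ by the automorphisms of $U$ is a tree, once the edge whose ends are exchanged (if any) is omitted. So the number of orbits of asymmetric bridges is one less than the number of orbits of blobs, and hence at most $\orb(U)-1$.
Over all $U$, these orbits of bridges correspond bijectively to unordered pairs of distinct rooted graphs. By supermultiplicativity,
\[\sum_U\omega(U)^i\le y_i-\tfrac12(y_i^2-y_{2i}).\]
Divide by $i$, sum over $i$, and use $y_1-y_1^2/2\le1/2$. The logarithm of the product in the statement is then at most $\frac12+\Phi(y)$, where
\[\Phi(y)=\sum_{j\ge2}\frac{g_j(y_j)}j,\qquad
g_j(u)=\begin{cases}u-u^2/2&\text{if $j$ is odd,}\\2u-u^2/2&\text{if $j$ is even.}\end{cases}\]
Let $y^0_j=R(\rho^j)$. Proposition~\ref{prop:otter} gives $\log(1/\tau)=\frac12+\Phi(y^0)$, so it remains to prove that $\Phi(y)\le\Phi(y^0)$.

\textbf{Comparison with rooted trees.}
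Call a rooted graph \emph{bare} if every branch at its root has weight $0$.
Every rooted graph is obtained in a unique way from a bare graph $K$ by attaching a finite multiset $\beta$ of branches of positive weight at the root. Denote it by $K[\beta]$, and put
\[f_K(\beta)=\omega(K[\beta])\Big/\prod_{T\in\beta}\omega(T).\]
By supermultiplicativity, $f_K$ is non-decreasing in $\beta$.

Let $\beta_i$ be the random multiset in which the multiplicities are independent and the multiplicity of $T$ is at least $l$ with probability $\omega(T)^{il}$. It is finite almost surely, and
\begin{equation}\label{eq:yi}
y_i=\exp\Big(\sum_{l\ge1}\frac{y_{il}}l\Big)\sum_K\mathbb E\big[f_K(\beta_i)^i\big].
\end{equation}
Put $m=\sum_K\mathbb E f_K(\beta_1)$. For $i=1$, equation \eqref{eq:yi} gives
\begin{equation}\label{eq:m}
m=y_1e^{-y_1}e^{-P}\le e^{-1-P}.
\end{equation}
The multiset $\beta_i$ is distributed as the intersection of $i$ independent copies of $\beta_1$. By monotonicity, $\mathbb E[f_K(\beta_i)^i]\le(\mathbb Ef_K(\beta_1))^i$, so the sum over $K$ in \eqref{eq:yi} is at most $m^i$.

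Let $y_i^{(N)}$ be the part of $y_i$ that comes from graphs with at most $N$ vertices.
Allowing only branches with fewer than $N$ vertices, and using monotonicity again, we obtain
$y_i^{(N)}\le m^i\exp\sum_ly_{il}^{(N-1)}/l$.
For $i\ge2$, we have $m^i\le e^{-2}<\rho$. Induction on $N$ and the equation for $R$ now give
\begin{equation}\label{eq:yR}
y_i\le R(m^i)\qquad\text{for all }i\ge2.
\end{equation}

\textbf{Conclusion.}
Each $g_j$ is increasing on $[0,1]$, so \eqref{eq:yR} finishes the proof if $m\le\rho$.
Suppose that $m=\rho e^s$ with $s>0$, and let $P_0=\sum_{j\ge2}y^0_j/j$.
Since $R(\rho)=1$, we have $\rho=e^{-1-P_0}$. So \eqref{eq:m} gives $P\le P_0-s$.

The coefficients of $R(u)$ are bounded by those of $(1-\sqrt{1-4u})/2$, which counts plane trees. Hence $R(e^{-2})<1/2$, and
\[\sum_{j\ge2}e^{-j}R'(e^{-j})\le\frac{e^{-2}}{(1-e^{-1})\sqrt{1-4e^{-2}}}<\frac13.\]
On $[0,1/2]$, the derivative of $g_j(u)-u/2$ lies between $0$ and $3/2$. Using \eqref{eq:yR} and $m\le1/e$, we get
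\begin{align*}
\Big(\Phi(y)-\frac P2\Big)-\Big(\Phi(y^0)-\frac{P_0}2\Big)
&\le\frac32\sum_{j\ge2}\frac{R(m^j)-R(\rho^j)}j\\
&\le\frac{3s}2\sum_{j\ge2}e^{-j}R'(e^{-j})\le\frac s2.
\end{align*}
Since $P\le P_0-s$, it follows that $\Phi(y)\le\Phi(y^0)$.
\end{proof}

\section{Connectivity at least that of forests}\label{sec:main}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Every generic bridge-addable decomposable class satisfies $\liminf c_n/a_n\ge\tau$.
\end{theorem}

\begin{proof}
\textbf{Small fragments.}
Put $a_0=1$. We first show that, for every fixed $M$,
\begin{equation}\label{eq:small}
\sum_{k=0}^Ma_kc_{n-k}\le(1/\tau+o(1))c_n.
\end{equation}
For each $k$ with $a_k>0$, let $\mu_k^{(n)}$ be the measure on $\Omega$ that places mass $1/c_n$ at $z(C)$ for every $C\in\cC_{n-k}$.
By Lemma~\ref{lem:local}, its total mass is bounded in $n$.
So every sequence of values of $n$ has a subsequence along which each $\mu_k^{(n)}$ converges weakly to a measure $\mu_k$. Note that $\mu_0$ is a probability measure.
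For $U$, $T$, $S$ and $S'$ as in Lemma~\ref{lem:local}, we obtain the following inequalities between measures:
\begin{equation}\label{eq:measures}
\mu_{k+|U|}\le z_T\,\mu_k\qquad\text{and}\qquad z_S\,\mu_{k+|U|}\le z_{S'}\,\mu_k.
\end{equation}

For $z\in\Omega$ and a connected graph $U$, let $\omega_z(U)$ be the largest number $w$ such that $z_T\ge w$ for all rootings $T$ of $U$, and $z_{S'}\ge wz_S$ whenever $S'$ is a join of a rooted graph $S$ and $U$.
Then $\sum_T\omega_z(T)\le\sum_Tz_T\le1$.
Moreover, $\omega_z$ is supermultiplicative. Indeed, a join of $U_1$ and $U_2$ can be rooted, or attached to $S$, in two steps: first take the part containing the root or the point of attachment, and then join the other part.

Let $U\in\cC$. By \eqref{eq:measures}, the measure $\mu_{k+|U|}$ has a density with respect to $\mu_k$. This density is at most $\omega_z(U)$ almost everywhere, since only countably many inequalities are involved.
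Hence, if $F\in\cA$ has components $U_1,\dots,U_l$, then $\mu_{|F|}\le\omega_z(U_1)\cdots\omega_z(U_l)\mu_0$.
Summing over $F$, including the empty graph, and applying Lemma~\ref{lem:weights}, we get
\[\sum_ka_k\mu_k(\Omega)\le\int\prod_U\frac1{1-\omega_z(U)}\,d\mu_0(z)\le\frac1\tau.\]
Since $c_{n-k}/c_n\to\mu_k(\Omega)$ along the subsequence, \eqref{eq:small} follows.

\textbf{Large fragments.}
Fix $\varepsilon\in(0,1)$. By Lemma~\ref{lem:two} and genericity, there is $s$ such that
\begin{equation}\label{eq:large}
\sum_{s<k\le n/2}c_kc_{n-k}\le\varepsilon c_n\qquad\text{for all }n.
\end{equation}
Let $p_k$ be the number of $k$-vertex graphs in $\cA$ whose components all have at most $s$ vertices, with $p_0=1$.
Then $p_k$ is bounded by a polynomial in $k$. By Proposition~\ref{prop:growth}, we have $p_n=o(c_n)$, and we can choose $M\ge s$ with $\sum_{k>M}p_k/c_k\le1$, where terms with $p_k=0$ are omitted.

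A graph either has a component whose order lies in $(s,n/2]$, or has only components of order at most $s$, or has one component of order more than $n/2$ and all others of order at most $s$. Therefore
\[a_n\le\sum_{s<k\le n/2}c_ka_{n-k}+p_n+\sum_{0\le k<n/2}p_kc_{n-k}.\]
In the last sum, the terms with $k\le M$ are bounded by \eqref{eq:small}. The others contribute at most $\varepsilon c_n$, since \eqref{eq:large} gives $c_{n-k}\le\varepsilon c_n/c_k$.
So $b_n=a_n/c_n$ satisfies
\[b_n\le\varepsilon\max_{n/2\le l<n}b_l+1/\tau+\varepsilon+o(1).\]
It follows that $b_n$ is bounded, and then that $\limsup b_n\le(1/\tau+\varepsilon)/(1-\varepsilon)$. We let $\varepsilon\to0$.
\end{proof}

The next result needs no genericity. Its proof combines Lemma~\ref{lem:weights} with a truncation argument of the kind used for convolution tails by Rudin~\cite{Rud73} and by Foss and Korshunov~\cite{FK07}.

\begin{theorem}\label{thm:limsup}
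Every bridge-addable decomposable class satisfies $\limsup c_n/a_n\ge\tau$.
\end{theorem}

\begin{proof}
Put $\omega(U)=\sigma^{|U|}$ for $U\in\cC$, and $\omega(U)=0$ otherwise.
By Proposition~\ref{prop:growth} and Lemma~\ref{lem:weights}, the product $\Pi=\prod_n(1-\sigma^n)^{-c_n}$ is at most $1/\tau$.
Suppose that $a_n\ge\lambda c_n$ for all large $n$. It suffices to show that $\lambda\le\Pi$.

Fix $\varepsilon>0$. For $x\in(\sigma,1)$, the series $\sum c_nx^n$ diverges. So we can choose $M$ and a function $g$, with $g(n)=x^n$ for $n<M$, $\ 0<g(M)\le x^M$ and $g(n)=0$ for $n>M$, such that
\[\sum c_ng(n)=\varepsilon+\sum c_n\sigma^n.\]
We have $g(k+l)\le g(k)g(l)$. Splitting each graph into its components therefore gives
\begin{equation}\label{eq:trunc}
\sum_nna_ng(n)\le\prod_n(1-g(n))^{-c_n}\cdot\sum_n\frac{nc_ng(n)}{1-g(n)}.
\end{equation}
Let $x$ decrease to $\sigma$. Then $M\to\infty$ and $g(n)\to\sigma^n$ for each $n$, so the extra mass $\varepsilon$ escapes to infinity. In particular, $Q=\sum nc_ng(n)\to\infty$.
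Since $g(n)\le x^n$, the product in \eqref{eq:trunc} tends to $e^\varepsilon\Pi$, and the last sum is $Q+O(1)$.
The left-hand side is at least $\lambda Q-O(1)$. Hence $\lambda\le e^\varepsilon\Pi$, and $\varepsilon$ was arbitrary.
\end{proof}

\section{Minor-closed classes}\label{sec:minor}

We use three standard facts. The first is due to Mader~\cite{Mad67}, and the second follows from it by degeneracy. The third is obtained by iterating the separator theorem of Alon, Seymour and Thomas~\cite{AST90}, as in~\cite{LT80}.

\begin{proposition}\label{prop:sparse}
For every proper minor-closed class, there is an integer $D$ such that each $N$-vertex graph in the class has at most $DN$ edges, has at most $DN$ non-empty cliques, and has, for every $s\ge1$, a set of at most $DN/\sqrt s$ vertices whose removal leaves components with at most $s$ vertices.
\end{proposition}

\begin{lemma}\label{lem:few}
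For every fixed $L$, a proper minor-closed class contains $\exp(O(N/\log N))$ graphs $G$ with $|G|=N$ and $\orb(G)\le L$.
\end{lemma}

\begin{proof}
Let $N$ be large and $\lambda=\log N$. We describe $G$ by $O(N/\lambda^2)$ integers, each at most $N$.
Let $W$ be the union of the orbits with fewer than $N/\lambda^2$ vertices. Then $|W|\le LN/\lambda^2$, and every vertex outside $W$ has degree at most $2D\lambda^2$.
Choose a set $S$ of at most $DN/\lambda^4$ vertices outside $W$ such that each component of $G-W-S$ has at most $\lambda^8$ vertices. Call these components \emph{cells}, and let $\partial X$ be the set of neighbours of a cell $X$ in $W\cup S$.
Two cells are \emph{equivalent} if some isomorphism between them preserves the adjacency to every vertex of $W\cup S$.

We claim that there are $O(N/\lambda^2)$ equivalence classes.
At most $2D\lambda^2|S|$ cells have a neighbour in $S$.
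The other cells are components of $G-W$, and so lie in at most $L$ orbits.
Contracting them shows that at most $|W|$ of them have $|\partial X|>2D$. Among the rest, each set $\partial X$ is shared by at most $L(2D)!$ classes.
It remains to count these sets, for which we use a well-known argument.
Go through the cells, and contract a cell into a neighbour whenever this can create a new edge inside $W$. This happens at most $D|W|$ times. Every other set $\partial X$ is a clique of the resulting graph on $W$, and there are at most $D|W|+1$ of those. This proves the claim.
Contracting one representative of each class shows that the sum of $|\partial X|$ over the representatives is also $O(N/\lambda^2)$.

Next we find a small set $Y$ that contains an automorphic image of every cell.
Choose a set $S'$ of at most $DN^{3/4}$ vertices such that each component of $G-S'$ has at most $\sqrt N$ vertices.
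A uniformly random automorphism maps a given cell $X$ to a set meeting $S'$ with probability at most $\lambda^8\cdot DN^{3/4}\cdot\lambda^2/N<1/2$.
Hence at least half of the orbit of any vertex of $X$ is covered by images of $X$ that avoid $S'$. So at least $\sqrt N/(2\lambda^2)$ components of $G-S'$ contain an image of $X$.
Choose each component independently with probability $\lambda^{-4}$, and let $Y$ be the set of vertices outside $W$ in the chosen components.
With positive probability, $|Y|\le2N/\lambda^4$ and $Y$ contains an image $g_X(X)$ of every cell $X$.
Let $J$ be the graph formed by $Y$ and all edges incident with $Y$. It has $O(N/\lambda^2)$ vertices and edges.

Record the graphs $G[W\cup S]$ and $J$. For each representative $X$, record the size of its class, one vertex of $g_X(X)$, and the pairs $(u,g_X(u))$ for $u\in\partial X$.
The image $g_X(X)$ is the component of $J-g_X(\partial X)$ containing the recorded vertex. So these data determine $G$ up to isomorphism.
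\end{proof}

\begin{theorem}\label{thm:minor}
Every proper minor-closed class that is bridge-addable and decomposable is generic, and hence satisfies $\liminf c_n/a_n\ge\tau$.
\end{theorem}

\begin{proof}
Fix $L$. Let $F_d(x)$ be the generating function of the rooted graphs in the class such that every blob has at most $L$ orbits and every path in the bridge tree starting at the blob of the root has at most $d$ blobs.
We show by induction that the radius of convergence of $F_d$ exceeds $\sigma$, starting with $F_0=0$.

If this holds for $d$, then $\theta(x)=x\exp\sum_iF_d(x^i)/i$ also has radius of convergence greater than $\sigma$, because $\sigma<1$.
The series $\theta$ counts the rooted graphs formed by one vertex and a multiset of branches counted by $F_d$. All of them belong to the class, and a long path rooted at an end is not among them.
So $\theta(\sigma)<1$ by Proposition~\ref{prop:growth}, and therefore $\theta(x)<1$ for some $x>\sigma$.
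A graph counted by $F_{d+1}$ consists of a rooted blob with a graph counted by $\theta$ at each vertex. By Lemma~\ref{lem:few},
\[F_{d+1}(x)\le\sum_NNe^{o(N)}\theta(x)^N<\infty.\]

Every rooting of a graph of complexity at most $L$ is counted by $F_L$. Since $c_n^{1/n}\to1/\sigma$, these graphs form an exponentially small proportion of $\cC_n$. Theorem~\ref{thm:main} now applies.
\end{proof}

We remark that the same proof works for any bridge-addable decomposable class that contains $K_1$, is closed under deleting bridges, and has $e^{o(N)}$ bridgeless connected $N$-vertex graphs with at most $L$ orbits for each $L$.

\section{Vertex-transitive graphs}\label{sec:vt}

Finally, we explain what stands in the way of removing genericity from Theorem~\ref{thm:main}.
Let $v_m$ be the number of connected vertex-transitive graphs with $m$ vertices. For $m\ge3$, these graphs have no bridges.

\begin{proposition}\label{prop:vt}
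If $v_m^{1/m}$ is unbounded, then some bridge-addable decomposable class satisfies $\liminf c_n/a_n\le1/2<\tau$.
\end{proposition}

\begin{proof}
We choose integers $m_1\ge3$ and $m_{i+1}>2m_i$, and let $\cA$ consist of the graphs whose blobs are all vertex-transitive with orders in $\{m_1,m_2,\dots\}$. This class is bridge-addable and decomposable.

Suppose that $m_1,\dots,m_{i-1}$ have been chosen. They allow only finitely many blobs.
A $2m$-vertex graph built from these blobs and at most one other blob is determined by that other blob and $O(m)$ further bits, by a depth-first traversal of its bridge trees.
So there are at most $(v_m+1)\gamma^m$ such graphs in which the other blob, if present, is vertex-transitive of order $m$. Here $\gamma$ does not depend on $m$.
Choose $m=m_i$ with $v_m\ge m\gamma^m$.

All remaining $2m$-vertex graphs in $\cA$ have two blobs of order $m$.
By transitivity, exactly $\binom{v_m+1}2$ of them are connected, and equally many are disconnected.
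Hence $c_{2m_i}/a_{2m_i}\to1/2$.
\end{proof}

An exponential bound on $v_m$ would follow from the conjecture of McKay and Praeger~\cite{MP94} that almost all vertex-transitive graphs are Cayley graphs, but we know of no unconditional proof of such a bound.

\end{document}
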